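\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Homotopical Morita theory without cell attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper asks how much of the homotopical Morita theorem of Segrt \cite{Se} follows from its one evidently necessary hypothesis. We remove the cofibrancy and cell attachment hypotheses for two large classes of monads, we identify the exact obstruction over excisive model categories, and we show that this obstruction does not vanish in general.

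Let $\E$ be a monoidal model category with cofibrant unit $I$, and let $T$ be a monad on $\E$ with a strength $\sigma_{X,Y}:X\otimes TY\to T(X\otimes Y)$. The object $R=T(I)$ is a monoid, and the strength gives a morphism of monads $\lambda_X:X\otimes R\to TX$. Hence there is an adjunction
\[\lambda_!:\Mod_R\rightleftarrows\Alg_T:\lambda^*.\]
We write $F:\E\rightleftarrows\Alg_T:U$ for the free--forgetful adjunction, and we call $T$
\begin{itemize}
\item \emph{admissible} if $\Alg_T$ and $\Mod_R$ carry the model structures transferred from $\E$;
\item \emph{Morita} if, moreover, $(\lambda_!,\lambda^*)$ is a Quillen equivalence;
\item \emph{weakly linear} if $\lambda_X$ is a weak equivalence for every cofibrant $X$;
\item \emph{finitary} if it preserves filtered colimits.
\end{itemize}

Suppose that $\E$ is cofibrantly generated, the generating cofibrations having cofibrant domains. Theorem 4.3.1 of \cite{Se} asserts that $T$ is Morita under four hypotheses:
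\begin{enumerate}
\item[(a)] the model structure transfers to $\Alg_T$;
\item[(b)] the unit $X\to TX$ is a cofibration for cofibrant $X$;
\item[(c)] $\sigma_{X,Y}$ is a weak equivalence for cofibrant $X,Y$;
\item[(d)] if $X\to Y$ is a cofibration between cofibrant objects and $UA$ is cofibrant, then $U$ sends any pushout $A\to A'$ of $FX\to FY$ to a homotopy pushout square, in which $TX\to TY$ and $UA\to UA'$ are cofibrations between cofibrant objects.
\end{enumerate}
Here (a) and (b) imply admissibility and (c) implies weak linearity, while (d) requires control of pushouts of algebras. For pointed $\E$ with excision and a good realisation functor, \cite[Proposition 2.5.5]{Se} proposes to replace (d) by:
\begin{enumerate}
\item[(d$'$)] the maps $UA\to UA'$ above are cofibrations;
\item[(d$''$)] $T$ preserves cofibrations $X\to Y$ between cofibrant objects, with $TX$ cofibrant, and $TY/TX\to T(Y/X)$ is a weak equivalence.
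\end{enumerate}
The closest later work is that of Berger and Ratkovic \cite{BR}. They call $\E$ \emph{excisive} if it is pointed and left proper and its derived suspension is conservative. For such $\E$ they obtain the Quillen equivalence when $T$ satisfies (c) and preserves cofibre sequences up to homotopy, under some further technical assumptions.

Every Morita monad is weakly linear. The statement one would like is therefore
\begin{equation}\tag{$*$}
\text{\emph{an admissible strong monad is Morita if and only if it is weakly linear.}}
\end{equation}
In Section \ref{SMorita} we prove the following two theorems. Realisation is defined in Section \ref{SReal}.

\begin{ThmA}[Homotopical Morita theorem]
Statement $(*)$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\E$ is stable, its weak equivalences are closed under filtered colimits, and $T$ is finitary;
\item[(ii)] $T$ commutes with a realisation functor which preserves degreewise weak equivalences;
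\item[(iii)] $T$ commutes with a good realisation functor, and $U$ preserves cofibrant objects and cofibrations between them.
\end{enumerate}
In case (i), if $\E$ is generated by dualisable objects, then every admissible finitary strong monad is Morita.
\end{ThmA}

In the last situation none of (b), (c), (d) is assumed. Cases (ii) and (iii) require neither a zero object nor excision. In the excisive case, (d) can be replaced by a condition on a single object $S^1$, a cofibrant model for the suspension of $I$, and this condition is necessary.

\begin{ThmB}
Let $\E$ be pointed, with conservative derived suspension and with weak equivalences closed under filtered colimits. Let $T$ be admissible and finitary. Assume that $R$ is cofibrant or that $S^1\otimes-$ preserves weak equivalences. Then $T$ is Morita if and only if it is weakly linear and
\[S^1\otimes^{\mathbf L}UA\longrightarrow U(S^1\otimes A)\]
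is a weak equivalence for every cofibrant algebra $A$. If $\E$ is generated by dualisable objects, the second condition implies the first.
\end{ThmB}

In Section \ref{SCounter} we show that $(*)$ is false in general.

\begin{ThmC}
Let $k$ be a field.
\begin{enumerate}
\item[(1)] Let $\E=\Ch_{\ge0}(k)$ and let $\Lambda$ be a $k$-algebra. Then $(*)$ holds for all finitary $T$ with $H_*T(k)\cong\Lambda$ in degree $0$ if and only if $\Lambda$ is von Neumann regular. Otherwise it fails for a monad which preserves all colimits and satisfies (a)--(c).
\item[(2)] On the stable category $\Ch(k)$ there is a strong monad, not finitary, which satisfies (a)--(d) and is not Morita.
\item[(3)] On some excisive monoidal model category, whose realisation functor preserves degreewise weak equivalences, there is a finitary strong monad which preserves reflexive coequalisers, satisfies (a)--(c), (d\/$'$) and (d\/$''$), and is not Morita.
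\end{enumerate}
\end{ThmC}

By (1), ``stable'' in Theorem A(i) cannot be weakened to ``excisive'', even when the suspension is fully faithful. By (2), ``finitary'' cannot be dropped. Part (2) also shows that \cite[Theorem 4.3.1]{Se} needs an extra hypothesis: its proof uses that $U$ commutes with transfinite composition. By (3), commutation with realisation cannot be weakened to preservation of reflexive coequalisers, and (d$'$) and (d$''$) do not imply (d). (A footnote in \cite[\S2.5]{Se} already signals a restriction in that argument.) Part (3) shows too that the main hypotheses of \cite{BR} recalled above do not suffice on their own. We make no claim as to whether the technical assumptions of \cite{BR} exclude this example.

The positive results combine known tools. Monads commuting with realisation go back to May \cite{May}; see also Johnson and Noel \cite{JN}. Comparing two homotopy theories through the Barr--Beck theorem is the usual method of rectification \cite{HA,PS}, and cases (ii) and (iii) are direct applications of it. Case (i) is a relative form of the Morita theory of Schwede and Shipley \cite{SS03}, and the step on dualisable objects is the usual proof of the projection formula \cite{FHM}. Stability of algebras over monads which need not be strong is studied by Arora and Mallick \cite{AM}.

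\section{Preliminaries}

This section collects the results we quote. Section \ref{SAlg} concerns algebras over a strong monad, and Section \ref{SHocolim} concerns homotopy colimits. Model categories are complete and cocomplete, and $\E$ is always a closed symmetric monoidal model category with cofibrant unit.

\subsection{Algebras over a strong monad}\label{SAlg}

Let $T$ be admissible and let $V:\Mod_R\to\E$ be the forgetful functor. The category $\Alg_T$ is enriched, tensored and cotensored over $\E$, and cotensors are computed in $\E$ \cite[\S4.2]{Se}. Limits, fibrations and weak equivalences are also created by $U$. So the adjoint form of the pushout-product axiom holds, and $\Alg_T$ is an $\E$-model category. The same applies to $\Mod_R$, which is the category of algebras of the finitary strong monad $-\otimes R$.

We have $V\lambda^*=U$. The functor $\lambda^*$ preserves cotensors and creates fibrations and weak equivalences. Hence $\lambda_!$ is left Quillen and preserves tensors, and its derived functor commutes with the actions of $\Ho(\E)$ \cite[\S4.3]{Ho}. By \cite[Corollary 1.3.16]{Ho}, $T$ is Morita if and only if the unit $M\to\lambda^*\lambda_!M$ is a weak equivalence for every cofibrant module $M$. The unit at $X\otimes R$ is $\lambda_X$, so a Morita monad is weakly linear.

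If $R$ is cofibrant, then $V$ is also left Quillen, because its right adjoint $\underline\E(R,-)$ preserves fibrations and acyclic fibrations.

\begin{lem}\label{LPath}
If $\E$ is combinatorial and all its objects are fibrant, then every accessible strong monad is admissible.
\end{lem}

\begin{proof}
The category of algebras is locally presentable. Cotensoring with a cylinder on $I$ gives path objects, so Quillen's path object argument applies \cite[Theorem 2.2.4]{Se}. The same holds for $-\otimes R$.
\end{proof}

\subsection{Homotopy colimits}\label{SHocolim}

We write $\M_\infty$ for the $\infty$-category obtained from a model category $\M$ by inverting the weak equivalences. We use the following results.

\begin{enumerate}
\item[(F1)] \cite[Chapter 7]{Ci} The $\infty$-category $\M_\infty$ is complete and cocomplete. Coproducts of cofibrant objects and homotopy pushouts are colimits in it. Quillen adjunctions induce adjunctions. The localisation of $\M^{\Delta^{op}}$ at the degreewise weak equivalences is $\mathrm{Fun}(\Delta^{op},\M_\infty)$.
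\item[(F2)] \cite[Corollary 4.7.3.16]{HA} Let $g:\mathcal A\to\mathcal B$ and $v:\mathcal B\to\mathcal C$ be functors between cocomplete $\infty$-categories. Suppose that $v$ and $vg$ are conservative, preserve $\Delta^{op}$-colimits, and have left adjoints $l$ and $f$. If the canonical map $l\to gf$ is invertible, then $g$ is an equivalence.
\item[(F3)] \cite[Proposition 1.4.2.13]{HA} Let $g$ be a functor preserving zero objects, from a pointed $\infty$-category with finite colimits to a pointed $\infty$-category with finite limits. If $gA\to\Omega g\Sigma A$ is invertible for all $A$, then $g$ sends pushouts to pullbacks.
\item[(F4)] \cite[\S C.1.1]{SAG} If $\mathcal C$ is pointed with finite colimits, then the $\infty$-category $SW(\mathcal C)=\colim(\mathcal C\xrightarrow{\Sigma}\mathcal C\xrightarrow{\Sigma}\cdots)$ is stable. The functor $\Sigma^\infty:\mathcal C\to SW(\mathcal C)$ preserves finite colimits, and it inverts a map exactly when some $\Sigma^n$ does.
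\item[(F5)] \cite[Proposition 4.4.2.7]{HTT} A functor between cocomplete $\infty$-categories which preserves pushouts and coproducts preserves all colimits.
\end{enumerate}

Since $U$ and $V$ create weak equivalences, they induce conservative right adjoints $U_\infty$ and $V_\infty$.

\begin{prop}\label{PCrit}
Let $T$ be admissible, and suppose that $V_\infty$ preserves $\Delta^{op}$-colimits. Then $T$ is Morita if and only if it is weakly linear and $U_\infty$ preserves $\Delta^{op}$-colimits.
\end{prop}

\begin{proof}
If $T$ is Morita, then $U_\infty$ is the composite of an equivalence with $V_\infty$. For the converse, apply (F2) to $g=\lambda^*_\infty$ and $v=V_\infty$. At a cofibrant object $X$, the map $l\to gf$ is $\lambda_X$.
\end{proof}

\section{Realisation, suspension and duality}

We now look for conditions under which $U_\infty$ preserves colimits. Section \ref{SReal} uses realisation and Section \ref{SSusp} uses suspension. Section \ref{SDual} shows that $\lambda$ is always a weak equivalence at dualisable objects. Throughout, $T$ is an admissible strong monad, so each result applies to $-\otimes R$ as well.

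\subsection{Realisation}\label{SReal}

Fix a Reedy cofibrant cosimplicial object $D^\bullet$ of $\E$, with a degreewise weak equivalence to the constant object $I$. In any $\E$-model category, the \emph{realisation} of a simplicial object is $|A_\bullet|=\int^nD^n\otimes A_n$.

\begin{definition}
The monad $T$ \emph{commutes with realisation} if the map $|TX_\bullet|\to T|X_\bullet|$ induced by the strength is an isomorphism for all $X_\bullet$.

Following \cite{Se}, a simplicial object is \emph{good} if it is degreewise cofibrant and its degeneracies are cofibrations. The realisation functor of $\E$ is \emph{good} if it preserves degreewise weak equivalences between good objects.
\end{definition}

Reedy cofibrant objects are good. Indeed, the degeneracies with target $X_n$ and their composites form a cube whose latching maps are cofibrations, and all maps in such a cube are cofibrations.

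\begin{prop}\label{PReal}
In cases (ii) and (iii) of Theorem A, the functor $U_\infty$ preserves $\Delta^{op}$-colimits.
\end{prop}

\begin{proof}
In any $\E$-model category, realisation is left adjoint to $A\mapsto A^{D^\bullet}$. By the pushout-product axiom, this is a Quillen adjunction for the Reedy structure. For fibrant $A$, the map from the constant object $A$ to $A^{D^\bullet}$ is a degreewise weak equivalence. By (F1), derived realisation is therefore the $\Delta^{op}$-colimit.

Let $A_\bullet$ be a Reedy cofibrant simplicial algebra, and let $X_\bullet\to UA_\bullet$ be a Reedy cofibrant replacement. As $U$ commutes with cotensors, the comparison map $\colim U_\infty A_\bullet\to U_\infty\colim A_\bullet$ is represented by
\[|X_\bullet|\longrightarrow|UA_\bullet|\longrightarrow U|A_\bullet|.\]
The second map is an isomorphism, because $U$ creates the weighted colimits which $T$ preserves. In case (ii), the first map is a weak equivalence by assumption. In case (iii), $A_\bullet$ is good, hence so is $UA_\bullet$; since $X_\bullet$ is good too, the first map is again a weak equivalence.
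\end{proof}

\subsection{Suspension}\label{SSusp}

Let $\E$ be pointed. The identity of $T0$ factors through the enrichment $0=\underline\E(0,0)\to\underline\E(T0,T0)$. Hence $T0=0$, and $\Alg_T$ is pointed.

Choose a cofibration $I\to J$ with $J$ acyclic, and put $S^1=J/I$. For a cofibrant algebra $A$, the map $A\to J\otimes A$ is a cofibration with acyclic target. Its quotient $S^1\otimes A$ thus represents $\Sigma A$. Given a cofibrant replacement $X\to UA$, the strength of $U$ gives a map
\[s_A:S^1\otimes X\longrightarrow S^1\otimes UA\longrightarrow U(S^1\otimes A).\]
This is the map of Theorem B. We say that $U$ \emph{commutes with suspension} if every $s_A$ is a weak equivalence.

The strength also maps the suspension square of $X$ to the image under $U$ of the suspension square of $A$. This map of squares is a weak equivalence at three corners and equals $s_A$ at the fourth. So $U$ commutes with suspension if and only if $U_\infty$ sends all suspension squares to pushouts.

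\begin{prop}\label{PSusp}
Suppose that the derived suspension of $\E$ is conservative, that weak equivalences are closed under filtered colimits, and that $T$ is finitary. If $U$ commutes with suspension, then $U_\infty$ preserves all colimits.
\end{prop}

\begin{proof}
By (F4), the functor $\Sigma^\infty:\E_\infty\to SW(\E_\infty)$ is conservative and preserves pushouts, so it reflects pushouts. The composite $\Sigma^\infty U_\infty$ preserves zero objects and sends suspension squares to pushouts. Its target is stable, so pushouts and pullbacks agree there. By (F3) it preserves all pushouts. Hence so does $U_\infty$, which therefore preserves finite coproducts as well.

Let $(A_i)$ be a family of cofibrant algebras, with cofibrant replacements $X_i\to UA_i$. For each finite set $\alpha$ of indices,
\[\coprod_{i\in\alpha}X_i\longrightarrow U\Bigl(\coprod_{i\in\alpha}A_i\Bigr)\]
is a weak equivalence. Since $U$ preserves filtered colimits, the colimit over $\alpha$ is a weak equivalence $\coprod X_i\to U(\coprod A_i)$. Thus $U_\infty$ preserves coproducts, and (F5) concludes.
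\end{proof}

\begin{lem}\label{LStable}
If $\E$ is stable, then $\Alg_T$ is stable and $U$ commutes with suspension.
\end{lem}

\begin{proof}
The suspension $S^1\otimes^{\mathbf L}-$ is essentially surjective on $\Ho(\E)$, so $S^1$ is invertible for the tensor product. It therefore acts by an equivalence on $\Ho(\Alg_T)$, and this action is the suspension. Hence $\Alg_T$ is stable. A right adjoint between stable $\infty$-categories preserves pushouts.
\end{proof}

\subsection{Dualisable objects}\label{SDual}

We say that $\E$ is \emph{generated by dualisable objects} if the objects which are dualisable in $\Ho(\E)$ generate $\E_\infty$ under colimits. This holds, for instance, if $\E$ is stable and $I$ generates $\Ho(\E)$ as a localising subcategory.

\begin{prop}\label{PDual}
If $X$ is cofibrant and dualisable in $\Ho(\E)$, then $\lambda_X$ is a weak equivalence. If $\E$ is generated by dualisable objects and $U_\infty$ and $V_\infty$ preserve colimits, then $T$ is weakly linear.
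\end{prop}

\begin{proof}
We work in the homotopy categories, with derived functors. Since $V$ is conservative, the unit at a module $N$ is invertible if and only if
\begin{equation}\label{EUnit}
[Y\otimes R,\,N]\longrightarrow[\lambda_!(Y\otimes R),\,\lambda_!N]
\end{equation}
is bijective for all $Y$. This holds for $N=R$, because $\lambda_I$ is an isomorphism.

Let $X^\vee$ be the dual of $X$. On both homotopy categories, $X^\vee\otimes-$ is left adjoint to $X\otimes-$, with unit and counit given by the duality. The functor $\lambda_!$ commutes with the action of $\Ho(\E)$, hence with these adjunctions. So the map \eqref{EUnit} for the pair $(Y,X\otimes R)$ is isomorphic to the same map for the pair $(X^\vee\otimes Y,R)$, and is bijective. This proves the first assertion.

Under the hypotheses of the second assertion, $\lambda$ induces a transformation between two endofunctors of $\E_\infty$ which preserve colimits. It is invertible on generators, hence everywhere.
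\end{proof}

\section{The homotopical Morita theorem}\label{SMorita}

In this section we prove Theorems A and B and give three applications.

\begin{proof}[Proof of Theorem A]
We already know that Morita monads are weakly linear. By Proposition \ref{PCrit}, it remains to see that $U_\infty$ and $V_\infty$ preserve $\Delta^{op}$-colimits.

In case (i), Lemma \ref{LStable} and Proposition \ref{PSusp} apply both to $T$ and to $-\otimes R$. Thus $U_\infty$ and $V_\infty$ preserve all colimits. Proposition \ref{PDual} then gives the last assertion of the theorem.

In case (ii), Proposition \ref{PReal} applies to $T$, and also to $-\otimes R$, which always commutes with realisation.

In case (iii), Proposition \ref{PReal} applies to $T$. The object $R=UF(I)$ is cofibrant, so $V$ is left Quillen and $V_\infty$ preserves colimits.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M$ be a cofibrant module and $X\to VM$ a cofibrant replacement. The map $s_M$ is $S^1\otimes X\to S^1\otimes VM$. It is a weak equivalence if $S^1\otimes-$ preserves weak equivalences. It is also one if $R$ is cofibrant, since then $VM$ is cofibrant. By Proposition \ref{PSusp}, $V_\infty$ preserves colimits.

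If $T$ is Morita, it follows that $U_\infty$ preserves colimits, so $U$ commutes with suspension. Conversely, if $U$ commutes with suspension, then $U_\infty$ preserves colimits by Proposition \ref{PSusp}. We conclude by Propositions \ref{PCrit} and \ref{PDual}.
\end{proof}

\begin{cor}
Let $k$ be a commutative ring, and give the category $\Ch(k)$ of unbounded complexes its projective model structure. Every finitary strong monad on $\Ch(k)$ is Morita.
\end{cor}

\begin{proof}
Such a monad is admissible by Lemma \ref{LPath}. Filtered colimits are exact and $k$ generates the derived category, so Theorem A applies.
\end{proof}

\begin{rem}
The final remark of \cite{Se} suggests extending the theorem to non-connective spectra, by checking its hypotheses in Lydakis' category of simplicial functors \cite{Ly2}. That category is stable, is generated by its cofibrant unit, and satisfies the monoid axiom \cite[\S5]{SS00}. Its weak equivalences are detected by stable homotopy groups, so they are closed under filtered colimits. By Theorem A, a finitary strong monad on it is Morita as soon as it satisfies (a).
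\end{rem}

\begin{rem}
For a pointed simplicial theory $A$, the monad $A\circ-$ on $\Gamma$-spaces acts in each simplicial degree separately. It therefore commutes with realisation, which is the diagonal and preserves degreewise stable equivalences. The monad is admissible for the stable model structure used in \cite{Sch}. It is weakly linear because the assembly map is a stable equivalence when one factor is cofibrant \cite{Ly1}. Case (ii) thus gives Schwede's theorem \cite{Sch} without the well-pointedness assumed in \cite{Se}.
\end{rem}

\section{Weakly linear monads which are not Morita}\label{SCounter}

This section proves Theorem C. Section \ref{SSquare} builds a monad from a functor on modules which is acyclic on free modules. The three subsequent subsections apply this construction to parts (1), (2) and (3).

\subsection{Square-zero extensions of a linear monad}\label{SSquare}

In all our examples, $\E$ is pointed and combinatorial, every object is cofibrant, and $X\to X\sqcup Y$ is a weak equivalence exactly when $Y$ is acyclic. We assume these properties here. Modules over any monoid then carry the transferred model structure \cite{SS00}.

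Let $\Lambda$ be a monoid whose unit is a cofibration. Let $\Phi:\Mod_\Lambda\to\Mod_\Lambda$ be a strong functor which preserves reflexive coequalisers. Put $PM=M\sqcup\Phi M$, and let $r_M:PM\to M$ be the map which is the identity on $M$ and zero on $\Phi M$. Define
\[\mu_M:PPM=PM\sqcup\Phi(PM)\longrightarrow PM\]
to be the identity on the first summand and $\Phi(r_M)$ on the second. With the inclusion $M\to PM$ as unit, $P$ is a strong monad. The unit laws hold because $r_M$ is a retraction. Associativity follows from $r_M\mu_M=r_Mr_{PM}$.

The composite forgetful functor $\Alg_P\to\Mod_\Lambda\to\E$ has a left adjoint, is conservative, and preserves reflexive coequalisers. It is therefore monadic. We may thus identify $\Alg_P$ with $\Alg_T$, for the strong monad
\[TX=(X\otimes\Lambda)\sqcup\Phi(X\otimes\Lambda).\]

\begin{lem}\label{LSquare}
Suppose that $\Phi(X\otimes\Lambda)$ is acyclic for every $X$. Then $T$ satisfies (b) and (c). If $T$ satisfies (a), then it is Morita if and only if $\Phi M$ is acyclic for every cofibrant $\Lambda$-module $M$.
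\end{lem}

\begin{proof}
The unit of $T$ is a composite of two cofibrations, which gives (b).

The inclusion $\iota_X:X\otimes\Lambda\to TX$ is a morphism of strong monads and a weak equivalence. Hence $\iota_I:\Lambda\to R$ is a weak equivalence of monoids, and $\iota_X=\lambda_X\circ(X\otimes\iota_I)$. All objects being cofibrant, $\lambda_X$ is a weak equivalence for every $X$. Now (c) follows from $\lambda_{X\otimes Y}=\sigma_{X,Y}\circ(X\otimes\lambda_Y)$.

Restriction $\Mod_R\to\Mod_\Lambda$ is a right Quillen equivalence by (F2), since both forgetful functors to $\E$ are left Quillen. So $T$ is Morita if and only if $\Alg_P\to\Mod_\Lambda$ is a right Quillen equivalence. This functor creates weak equivalences, and the unit of the adjunction is $M\to M\sqcup\Phi M$.
\end{proof}

\subsection{Connective chain complexes}

\begin{proof}[Proof of Theorem C(1)]
All finitary strong monads on $\Ch_{\ge0}(k)$ are admissible by Lemma \ref{LPath}.

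Suppose that $\Lambda$ is not von Neumann regular. Then there are a right module $N$ and a left module $K_0$ with $\mathrm{Tor}_1^\Lambda(N,K_0)\neq0$. Choose an exact sequence $0\to K_2\to K_1\to K_0\to0$ with $K_1$ free, and regard it as an acyclic complex $K$. Put
\[\Phi M=H_0(M)\otimes_\Lambda K\otimes_k\Lambda.\]
The functor $\Phi$ preserves all colimits, and hence so does $T$. The chain map $X\to H_0(X)$ gives the strength
\[X\otimes\Phi M\longrightarrow H_0(X)\otimes\Phi M\cong\Phi(X\otimes M).\]
The complex $\Phi(X\otimes\Lambda)=H_0(X)\otimes K\otimes\Lambda$ is acyclic; in particular $H_*T(k)\cong\Lambda$. But if $M$ is a free resolution of $N$, then
\[H_2(\Phi M)=\mathrm{Tor}_1^\Lambda(N,K_0)\otimes_k\Lambda\neq0.\]
By Lemma \ref{LSquare}, $T$ satisfies (a)--(c) and is not Morita.

Now let $\Lambda$ be von Neumann regular, and let $T$ be finitary and weakly linear with $H_*R\cong\Lambda$. Extension of scalars along $R\to H_0R=\Lambda$ is a Quillen equivalence. It sends a finite cell module to a bounded complex of finitely generated free $\Lambda$-modules.

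Over $\Lambda$, the image of a map between finitely generated projective modules is a direct summand. Such a complex is therefore homotopy equivalent to its homology, which is projective. Consequently every finite cell $R$-module is, in $\Ho(\Mod_R)$, a retract of some $X\otimes R$. The unit $M\to\lambda^*\lambda_!M$ is thus a weak equivalence at finite cell modules.

Every cell module is the directed union of its finite cell submodules, and $\lambda_!$, $U$ and homology preserve filtered colimits. So the unit is a weak equivalence at all cell modules and at their retracts. Hence $T$ is Morita.
\end{proof}

\begin{rem}
Take $\Lambda=k[t]$ and $K=(\Lambda\xrightarrow{t}\Lambda\to k)$. The resulting monad $T$ is not Morita. Let $K'$ be the same complex with $t$ acting by zero, and define $\Phi'$ and $T'$ from $K'$. Then $\Phi'M=(H_0M/tH_0M)\otimes K\otimes\Lambda$ is always acyclic, so $T'$ is Morita. Yet $T$ and $T'$ have the same underlying functor, the same strength and the same unit. No condition on these three data alone can therefore be necessary and sufficient.
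\end{rem}

\subsection{Unbounded chain complexes}

\begin{proof}[Proof of Theorem C(2)]
Let $\Lambda=k[\epsilon]/(\epsilon^2)$. Let $K$ be the acyclic complex with one copy of $\Lambda$ in each degree $n\in\mathbb Z$, all differentials being multiplication by $\epsilon$. Let $\Phi M$ be the Hom-complex $\Hom_\Lambda(K,M)$, with its usual strength.

In each degree, $\Phi M$ is a countable product of terms of $M$. Hence $\Phi$ and $T$ are exact and preserve $\aleph_1$-filtered colimits. Lemma \ref{LPath} gives (a). Since $T$ is exact, it preserves monomorphisms and $U$ preserves pushouts. The cofibrations of $\Ch(k)$ are the monomorphisms, so (d) holds.

As $\Lambda\cong\Hom_k(\Lambda,k)$, we have $\Phi(X\otimes\Lambda)\cong\Hom_k(K,X)$. This is acyclic, because $K$ is contractible over $k$. Lemma \ref{LSquare} gives (b) and (c).

Let $M=K/K_{<0}$. It is a bounded below complex of free modules, hence cofibrant. Every null-homotopic map $K\to M$ vanishes modulo $\epsilon$, since all differentials do. The quotient map $K\to M$ does not vanish modulo $\epsilon$. Hence $H_0(\Phi M)\neq0$, and $T$ is not Morita. By Theorem A it cannot be finitary.
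\end{proof}

\subsection{Monads which preserve cofibrations}

The monads of part (1) do not preserve cofibrations. To repair this we use a functor which is not additive. Orbits under a group preserve both monomorphisms and colimits, while their homotopy type depends on the fixed points, which are a limit.

Let $k=\mathbb F_2$. A functor is called \emph{simplicial} if it is enriched in pointed simplicial sets, and $\widetilde H_*$ denotes reduced homology with coefficients in $k$.

\begin{prop}\label{POrbit}
There is a simplicial functor $\Phi_0$, from simplicial $k[t]$-modules to pointed simplicial sets, which preserves monomorphisms, filtered colimits and reflexive coequalisers, and which satisfies
\[\widetilde H_*(\Phi_0M)\cong\widetilde H_*(\Sigma B\mathbb Z/2)\otimes\widetilde k\bigl[\ker(t:\pi_0M\to\pi_0M)\bigr]\]
naturally in $M$. Here $\widetilde k[-]$ denotes the reduced linear span of a pointed set.
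\end{prop}

\begin{proof}
\emph{Step 1: a left exact model for the kernel.} For a simplicial vector space $X$, write $CX=\Delta^1\wedge X$, $\Sigma X=S^1\wedge X$ and $\Omega X=X^{S^1}$. These are the pointed tensors and cotensors, with $\Delta^1$ based at $0$.

Let $QX$ be the mapping cone of the counit $\Sigma\Omega X\to X$. The counit is an isomorphism on $\pi_n$ for $n\ge1$, and its source is connected. So $\pi_*QX$ is $\pi_0X$, concentrated in degree $0$. In each simplicial degree, $QX$ is naturally $X\oplus\Sigma\Sigma\Omega X$. Hence $Q$ is left exact.

For a simplicial $k[t]$-module $M$, let $\Theta M$ be the pullback of
\[QM\xrightarrow{\ t\ }QM\longleftarrow(QM)^{\Delta^1},\]
where the second map is evaluation at $1$. It is the homotopy fibre of $t$. Thus $\pi_*\Theta M$ is $\ker(t:\pi_0M\to\pi_0M)$, concentrated in degree $0$. The functor $\Theta$ is additive, simplicial, left exact and finitary.

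\emph{Step 2: the kernel as a space of fixed points.} We claim that $\Theta$ preserves short exact sequences of acyclic modules. The surjection in such a sequence is an acyclic fibration. So $\Omega$ takes it to a short exact sequence of acyclic objects, and hence so do $Q$ and $\Omega Q$. For acyclic $M$, the map $(QM)^{\Delta^1}\to QM$ is surjective, which gives a natural exact sequence
\[0\to\Omega QM\to\Theta M\to QM\to0.\]
The claim follows from the nine lemma.

The functors $C$ and $\Sigma$ are exact, and $C$ has acyclic values. Therefore $\Psi_0=\Theta C$ and $\Psi_1=\Theta C\Sigma$ are exact, with acyclic values. Applying $\Theta$ to $0\to M\to CM\to C\Sigma M$ gives an exact sequence
\[0\to\Theta M\to\Psi_0M\xrightarrow{\ f\ }\Psi_1M.\]
As we are in characteristic $2$, the group $G=\mathbb Z/2$ acts on $\Psi=\Psi_0\oplus\Psi_1$ by $(x,y)\mapsto(x,y+fx)$. The fixed points are $(\Psi M)^G=\Theta M\oplus\Psi_1M\simeq\Theta M$.

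\emph{Step 3: passing to orbits.} Let $\widetilde EG$ be the mapping cone of $EG_+\to S^0$. Regard $\Psi M$ as a pointed simplicial $G$-set, and put
\[\Phi_0M=\widetilde EG\wedge_G\Psi M.\]
This functor is simplicial, being built from enriched functors and enriched transformations. It preserves monomorphisms, filtered colimits and reflexive coequalisers. Indeed, this is true of the exact finitary functor $\Psi$, of the passage to underlying simplicial sets, and of $\widetilde EG\wedge_G-$.

The inclusion $(\widetilde EG/G)\wedge(\Psi M)^G\to\Phi_0M$ has quotient $\widetilde EG\wedge_G\bigl(\Psi M/(\Psi M)^G\bigr)$. This quotient is contractible, because $\widetilde EG$ is contractible and $G$ acts freely on $\Psi M/(\Psi M)^G$ away from the base point. Finally $\widetilde EG/G\simeq\Sigma BG$, and the K\"unneth formula gives the stated homology.
\end{proof}

\begin{proof}[Proof of Theorem C(3)]
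\emph{The base category.} Let $\E_0$ be the category of pointed simplicial sets, with monomorphisms as cofibrations and $\widetilde H_*$-isomorphisms as weak equivalences \cite{Bo}. Let $\E_1$ be the usual model category of simplicial $k$-vector spaces, on which $\E_0$ acts by $X_0\wedge X_1=\widetilde k[X_0]\otimes X_1$. Give $\E=\E_0\times\E_1$ the product model structure and the symmetric monoidal structure
\[X\otimes Y=\bigl(X_0\wedge Y_0,\ (X_0\wedge Y_1)\oplus(Y_0\wedge X_1)\bigr),\qquad I=(S^0,0).\]
This structure is closed, as $\E$ is locally presentable and $\otimes$ preserves colimits in each variable.

The cofibrations are the monomorphisms, and the weak equivalences are detected by $(\widetilde H_*,\pi_*)$. The K\"unneth formula gives the pushout-product axiom. The long exact sequences show that $\E$ is excisive and satisfies excision in the sense of \cite{Se}. Realisation with respect to $D^n=(\Delta^n_+,0)$ is the diagonal, and it preserves degreewise weak equivalences.

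\emph{The monad.} Let $\Lambda=(\{1,t,t^2,\dots\}_+,0)$. A $\Lambda$-module consists of a pointed simplicial set $M_0$ with an endomorphism $t$, and a simplicial $k[t]$-module $M_1$. Put $\Phi M=(\Phi_0M_1,0)$, with $t$ acting by the constant map. The strength is zero on the second component. On the first, it is
\[X_0\wedge\Phi_0M_1\longrightarrow\Phi_0(X_0\wedge M_1)\longrightarrow\Phi_0\bigl((X\otimes M)_1\bigr).\]
Its axioms follow from those of the simplicial functor $\Phi_0$.

By Proposition \ref{POrbit}, the monad $T$ preserves monomorphisms, filtered colimits and reflexive coequalisers. Since $t$ is injective on $\pi_0(X_1\otimes k[t])$, the object $\Phi(X\otimes\Lambda)$ is acyclic. Thus (b) and (c) hold. For a cofibration $X\to Y$, both $TY/TX$ and $T(Y/X)$ receive compatible weak equivalences from $(Y/X)\otimes\Lambda$. This proves (d$''$).

\emph{Cell attachments.} A $T$-algebra is a $\Lambda$-module $A$ with a $t$-equivariant map $\Phi_0A_1\to A_0$. The associativity condition is automatic, because $P$ does not change the second component.

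Let $X\to Y$ be a cofibration and $X\to UA$ a map. Let $B$ be the pushout of modules $A\sqcup_{X\otimes\Lambda}(Y\otimes\Lambda)$. By its universal property, the pushout $A'=A\sqcup_{FX}FY$ of algebras is given by
\[A'_1=B_1,\qquad A'_0=B_0\sqcup_{\Phi_0A_1}\Phi_0B_1.\]
The map $A\to B$ is a monomorphism and $\Phi_0$ preserves monomorphisms. So $UA\to UA'$ is a cofibration, which is (d$'$).

If $X\to Y$ is acyclic, then so is $A\to B$. By Proposition \ref{POrbit}, so is $\Phi_0A_1\to\Phi_0B_1$. Hence $UA\to UA'$ is an acyclic cofibration. As $U$ preserves filtered colimits, transfinite composites of such maps are weak equivalences. The transfer theorem \cite[Lemma 2.3]{SS00} now gives (a).

\emph{Failure of the conclusion.} Let $M=(*,M_1)$, where $M_1$ is the mapping cone of $t:k[t]\to k[t]$. This module is cofibrant, and $\pi_0M_1=k$ with $t$ acting by zero. Therefore
\[\widetilde H_*(\Phi_0M_1)\cong\widetilde H_*(\Sigma B\mathbb Z/2)\neq0,\]
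and $T$ is not Morita by Lemma \ref{LSquare}.

Finally, $PM$ is obtained from $F(0,k)$ by attaching $F(0,k)\to F(0,Ck)$ along $t$. By the gluing lemma, $M$ maps by a weak equivalence to the corresponding pushout in $\E$. Since $M\to PM$ is not a weak equivalence, this cell attachment violates (d).
\end{proof}

\begin{rem}
Theorem C(1) determines the range of $(*)$ for rings over $\Ch_{\ge0}(k)$. We do not prove that $(*)$ fails over every excisive model category which is not stable, and we leave this question open.
\end{rem}

\begin{center}{\large\bf Abstract}\end{center}

For a strong monad $T$ on a monoidal model category, we ask whether $T$-algebras are Quillen equivalent to $T(I)$-modules as soon as $X\otimes T(I)\to TX$ is a weak equivalence for cofibrant $X$. Assuming that the transferred model structures exist, we prove this for finitary monads on stable model categories whose weak equivalences are closed under filtered colimits. There the hypothesis is automatic if dualisable objects generate. We also prove it for monads commuting with a homotopy invariant realisation. For finitary monads on excisive model categories, we show that the only obstruction is the failure of the forgetful functor to commute with suspension. We disprove the statement in general: over connective complexes it fails for every algebra $T(I)$ which is discrete and not von Neumann regular, for a suitable choice of $T$.

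\medskip
\noindent\textbf{Key-words}: Morita equivalence, strong monad, excisive model category, stable model category, rectification.

\end{document}
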